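\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\PVI{{\rm P_{VI}}}
\def\qPVI{q\hbox{-}{\rm P_{VI}}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Mc{\mathbb{M}_c}
\def\ul{\underline}

\begin{document}

\title{Discrete Bonnet surfaces and the Lax pair of the $q$-discrete Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $q$-discrete Bonnet surfaces, as nets with null edges which can be bent
while all their faces stay rigid.
They converge to the surfaces of Bonnet and are integrated by a codimension-two $\qPVI$.
Their moving frame is a Lax pair, which extends to a holomorphic, rational Lax pair of the generic $\qPVI$.
This pair can be made symmetric with respect to the diagonal, but it then necessarily ceases to be holomorphic.
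\end{abstract}

\noindent\textit{Keywords and phrases.}
Bonnet surfaces, discrete Gauss-Codazzi equations, discrete Painlev\'e equations, Lax pairs.

\noindent\textit{MSC 2020.} 33E17, 37J70, 53A05, 53A70.

\tableofcontents

\section{Introduction: $\qPVI$ and Bonnet surfaces}

With the notation $\bar u=u(qx)$, $\ul u=u(x/q)$,
the $\qPVI$ system of Jimbo and Sakai \cite{JS} can be written
\begin{equation}\label{qP6}
\left\{\begin{aligned}
&\delta\, v\bar v\,(u-a_3)(u-a_4)=(u-qa_1x)(u-a_2x),\qquad P\,u\ul u=S,\\
&P=\delta v^2-\kappa v+1,\qquad S=\delta a_3a_4v^2-\tau xv+a_1a_2x^2,
\end{aligned}\right.
\end{equation}
where $\kappa=\kappa_1+\kappa_2$, $\delta=\kappa_1\kappa_2$, $\tau=t_1+t_2$
and $t_1t_2=\delta a_1a_2a_3a_4$.
This is the normalization of \cite[\S4.4]{C2025}, with $v$ multiplied by $q$.
A Lax pair is a linear system
$\Psi(x,qz)=A\Psi(x,z)$, $\Psi(qx,z)=B\Psi(x,z)$
whose compatibility condition
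\begin{equation}\label{compat}
B(x,qz)A(x,z)=A(qx,z)B(x,z)
\end{equation}
is (\ref{qP6}).

The pair of \cite{JS} requires $\kappa_1\ne\kappa_2$ and is not rational in $u,v$.
For the continuous $\PVI$, Conte \cite{C2017} cured the analogous defects
by starting from the moving frame of Bonnet surfaces.
No discrete Bonnet surfaces being available,
he treated $\qPVI$ by an assumption on the leading term of $A$,
and found fifteen holomorphic, rational pairs \cite{C2025}.
He left two problems open:
\begin{enumerate}
\item to find $q$-discrete Bonnet surfaces whose moving frame provides the Lax pair;
\item to decide whether a change of basis can give one of the fifteen pairs the symmetry
\begin{equation}\label{sym}
A_{12}(\kappa_1,\kappa_2)=A_{21}(\kappa_2,\kappa_1).
\end{equation}
\end{enumerate}

We solve both.
Our starting point is a purely geometric question:
which quadrilateral nets with null edges can be bent without deforming their faces?
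The $q$-lattice, the equation $\qPVI$, the spectral parameter and the Lax pair all come out of the answer.
The pair so obtained is gauge equivalent to the second example of \cite{C2025},
which is thereby identified as the geometric one.

The spinor description of nets with null edges in flat space is due to Zakharov \cite{Z};
we add to it the ambient curvature, the mean curvature and the Gauss-Codazzi equations.
Flexibility of nets as a zero-curvature condition appears in \cite{SBH} for planar faces,
and flexible Euclidean nets with skew faces in \cite{N}.
The discrete Bonnet pairs of \cite{BHS} come from isothermic nets by a different construction,
which gives pairs and not families.
We know of no earlier link between such nets and $\qPVI$.

Section \ref{sec-smooth} recalls the continuous theory.
Section \ref{sec-nets} sets up the discrete Bonnet problem and constructs its solutions.
Section \ref{sec-Lax} integrates them with $\qPVI$, derives the Lax pair and settles (\ref{sym}).
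The proof of the classification is in Appendix A.

\section{$\PVI$. Bonnet surfaces in null coordinates}\label{sec-smooth}

To treat all space forms together, we use
\[
\Mc=\{F\in M_2(\mathbb C):\ \tr F+2c\det F=0\},\qquad |X|^2=-4\det X,
\]
with the group law $F*F'=F+F'+2cFF'$.
For $c=0$ this is the flat space $sl_2(\mathbb C)$.
For $c\ne0$ the map $F\mapsto1+2cF$ identifies it with $SL_2(\mathbb C)$, of curvature $-c^2$.
For real $c$, the real matrices form the Minkowski or the anti-de Sitter space.
The \emph{motions} are the isometries $F\mapsto G(F*F_0)G^{-1}$, with $G\in SL_2$, $F_0\in\Mc$.

For $\phi,\psi\in\mathbb C^2$ put $[\phi,\psi]=\det(\phi,\psi)$.
We identify $\phi\otimes\psi$ with the matrix of $\phi\,[\psi,\cdot\,]$,
and put $N_\phi=\phi\otimes\phi$.
Every nonzero nilpotent matrix is an $N_\phi$, with $\phi$ unique up to sign.

A surface in null (conformal) coordinates $\xi,\eta$ is given by
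$F_\xi=N_\phi(1+2cF)$, $F_\eta=N_\psi(1+2cF)$.
With $g=[\phi,\psi]$, its metric is $-4g^2{\rm d}\xi\,{\rm d}\eta$ and its moving frame is
\begin{equation}\label{smoothframe}
\begin{aligned}
\phi_\xi&=(g_\xi\phi+Q\psi)/g,&\phi_\eta&=g(H-c)\psi,\\
\psi_\xi&=g(H+c)\phi,&\psi_\eta&=(g_\eta\psi-R\phi)/g.
\end{aligned}
\end{equation}
Here $H$ is the mean curvature and $Q,R$ are the Hopf coefficients.
The Gauss-Codazzi equations are
\[
(\log g)_{\xi\eta}=g^2(H^2-c^2)+QR/g^2,\qquad Q_\eta=g^2H_\xi,\qquad R_\xi=-g^2H_\eta .
\]

Bonnet \cite{Bonnet} determined the surfaces which admit a continuous deformation preserving $g$ and $H$
(see \cite{BE,C2017}, and \cite{FI} for timelike surfaces).
Leave aside constant $H$, elementary solutions and a confluent case.
Then, in suitable null coordinates, $g$ and $H$ only depend on $x=x_0e^{\xi-\eta}$, and
\begin{gather}
Q=-\frac{\rho}{x-1}\,\frac{z-x}{z-1},\qquad
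R=\frac{\rho x}{x-1}\,\frac{z-1}{z-x},\qquad z=\lambda e^{\xi},\nonumber\\
g^2H'=-\rho\omega,\qquad
(\log g)''+g^2(H^2-c^2)=\frac{\rho^2\omega}{g^2},\qquad
\omega=\frac{x}{(x-1)^2}.\label{smoothH}
\end{gather}
In these formulae $'=x\,{\rm d}/{\rm d}x$, $\rho$ is a constant,
and $\lambda$ is the deformation parameter.
Eliminating $g$ gives the equation of Hazzidakis,
which Bobenko and Eitner \cite{BE} integrated with $\PVI$.
The frame is then a Lax pair of a codimension-two $\PVI$,
and it extends to the generic one \cite{C2017}.

\section{Discrete Bonnet surfaces}\label{sec-nets}

\subsection{Metric and mean curvature}

A \emph{null net} is a map $F:\mathbb Z^2\to\Mc$ whose edges are nonzero null vectors,
and in which the diagonals of the faces are not null.
On functions of $(m,n)$, the subscripts $\pm1$ and $\pm2$ denote the shifts
$m\to m\pm1$ and $n\to n\pm1$.

The element $(F_1-F)(1+2cF)^{-1}$ of $\Mc$ has zero determinant, hence zero trace.
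The same holds with $F_2$. Therefore
\[
F_1=N_\phi*F,\qquad F_2=N_\psi*F
\]
for some spinors $\phi,\psi$, on which a motion acts by $G$.
The face $(F,F_1,F_{12},F_2)$ closes if and only if $N_{\psi_1}*N_\phi=N_{\phi_2}*N_\psi$, that is
\begin{equation}\label{closure}
\phi\otimes\phi+\psi_1\otimes\psi_1+2c[\psi_1,\phi]\,\psi_1\otimes\phi
=\psi\otimes\psi+\phi_2\otimes\phi_2+2c[\phi_2,\psi]\,\phi_2\otimes\psi .
\end{equation}
Taking determinants, one finds for the two diagonals
\[
|F_1-F_2|^2=4[\phi,\psi]^2,\qquad |F_{12}-F|^2=-4[\phi,\psi_1]^2=-4[\phi_2,\psi]^2 .
\]
Choosing the signs of the $\psi$'s successively along each row, we can define on every face
\[
g=[\phi,\psi],\qquad h=[\phi,\psi_1]=[\phi_2,\psi],\qquad \alpha=h/g,\qquad gh\neq0 .
\]
It follows that
\begin{equation}\label{Dirac}
\phi_2=\alpha\phi+\beta\psi,\qquad \psi_1=\gamma\phi+\alpha\psi
\end{equation}
for some $\beta,\gamma$.
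In the basis $(\phi,\psi)$, the four components of (\ref{closure}) reduce to
$\gamma-\beta=2ch$ and $\alpha^2-\beta\gamma=1$.
So the face closes if and only if, for some $H$,
\begin{equation}\label{face}
\beta=h(H-c),\qquad\gamma=h(H+c),\qquad \alpha^2=1+h^2(H^2-c^2).
\end{equation}
For $c=0$, (\ref{Dirac}) is the discrete Dirac equation of \cite{Z}.
By comparison with (\ref{smoothframe}),
we call $(g,h)$ the \emph{metric} and $H$ the \emph{mean curvature} of the net.

The remaining freedom of signs is
\begin{equation}\label{signs}
(\phi,\psi,g,h,H)\to(ss_1\phi,\ ss_2\psi,\ s_1s_2g,\ ss_{12}h,\ H),\qquad s:\mathbb Z^2\to\{\pm1\}.
\end{equation}
By (\ref{Dirac}), two faces differ by a motion exactly when they have the same $g^2,h^2,H$.
Hence \emph{a continuous deformation preserves the metric and the mean curvature
if and only if it keeps every face rigid}.

\subsection{Gauss-Codazzi equations}

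The Hopf coefficients, attached to the vertex $F_{12}$, are
$Q=[\phi_2,\phi_{12}]$ and $R=[\psi_1,\psi_{12}]$.
Since $[\phi_2,\psi_1]=g$, the spinors satisfy, besides (\ref{Dirac}),
\begin{gather}
h\phi_1=g_1\phi+Q_{-2}\psi_1,\qquad h\psi_2=g_2\psi-R_{-1}\phi_2,\label{frame}\\
g\phi_{12}=h_1\phi_2+Q\psi_1,\qquad g\psi_{12}=h_2\psi_1-R\phi_2 .\label{vertex}
\end{gather}
Equations (\ref{Dirac}) and (\ref{frame}) are the \emph{moving frame}.

\begin{theorem}\label{thGC}
Functions $g\ne0$, $h\ne0$, $H,Q,R$ obeying (\ref{face}) belong to a null net,
which is then unique up to a motion, if and only if
\begin{gather}
QR=gg_{12}-h_1h_2,\label{Gauss}\\
\alpha Q-\alpha_1Q_{-2}=hh_1(H_1-H),\qquad
\alpha R-\alpha_2R_{-1}=-hh_2(H_2-H).\label{Codazzi}
\end{gather}
\end{theorem}

\begin{proof}
Equation (\ref{Gauss}) is the Pl\"ucker identity for $\phi_2,\phi_{12},\psi_1,\psi_{12}$.
From (\ref{Dirac}) one has $\alpha\phi_2=\phi+\beta\psi_1$ and $\alpha\psi_1=\psi+\gamma\phi_2$, whence
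\begin{align*}
\alpha[\phi_2,\phi_{12}]&=[\phi+\beta\psi_1,\alpha_1\phi_1+\beta_1\psi_1]
=\alpha_1Q_{-2}+\beta_1h-\beta h_1,\\
\alpha[\psi_1,\psi_{12}]&=[\psi+\gamma\phi_2,\alpha_2\psi_2+\gamma_2\phi_2]
=\alpha_2R_{-1}-\gamma_2h+\gamma h_2 .
\end{align*}
These are (\ref{Codazzi}).

Conversely, (\ref{Dirac}) and (\ref{frame}) define invertible steps
from $(\phi,\psi)$ to $(\phi_1,\psi_1)$ and to $(\phi_2,\psi_2)$,
which preserve the relation $[\phi,\psi]=g$.
Perform the step $1$, then the step $2$. By construction,
\[
[\phi_{12},\psi_1]=h_1,\qquad[\psi_1,\psi_{12}]=R,\qquad[\phi_{12},\psi_{12}]=g_{12}.
\]
The above computation and (\ref{Codazzi}) give $[\phi_2,\phi_{12}]=Q$.
The Pl\"ucker identity and (\ref{Gauss}) then give $[\phi_2,\psi_{12}]=h_2$.
So $\phi_{12},\psi_{12}$ are given by (\ref{vertex}).
The same argument applies to the other order, therefore the two steps commute.
The spinors thus exist on $\mathbb Z^2$ and are unique up to $SL_2$.
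The faces close by (\ref{face}), and $F$ is determined by its value at one point.
\end{proof}

\subsection{The discrete Bonnet problem}

From now on the nets have no umbilic, i.e.~$K\equiv gg_{12}-h_1h_2$ never vanishes.

\begin{theorem}\label{thBonnet}
Up to motions, the null nets with given $(g,h,H)$ are either at most two in number,
or form a family with one parameter $\lambda\in\mathbb P^1$.
In the second case, $Q(m,n)$ is a homographic function of $\lambda$,
whose pole $\mu_m$ only depends on $m$ and whose zero $\nu_n$ only depends on $n$.
These poles and zeros are the only excluded values of $\lambda$.
\end{theorem}

\begin{proof}
A change (\ref{signs}) which preserves $g,h$ also preserves $Q$.
So the nets correspond bijectively to the solutions $Q$ of (\ref{Codazzi}) with $R=K/Q$.
These equations relate the values of $Q$ at neighbouring points by invertible homographies.
Those in the direction $2$ fix $\infty$, and those in the direction $1$ fix $0$.
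If there are three solutions, the product of the homographies around each elementary square
has three fixed points and is the identity.
Then $\lambda=Q(0,0)$ is arbitrary, and the statement follows.
\end{proof}

A constant $H$ always yields such a family, $(Q,R)\to(\lambda Q,R/\lambda)$.
We call \emph{discrete Bonnet surface} a member of a one-parameter family with nonconstant $H$.

In the continuous case one first chooses the coordinates so that $H$ depends on $\xi-\eta$.
A lattice cannot be reparametrized, so this becomes a hypothesis: $H$ only depends on $k=m-n$.
Upper and lower bars will denote the shifts $k\to k+1$ and $k\to k-1$,
and functions of $x$ are understood as functions of $k$.

\begin{theorem}\label{thClass}
Consider a discrete Bonnet surface on which $H$ only depends on $k$,
with $\ul H,H,\bar H$ pairwise distinct for every $k$.
Then one of the following holds.
\begin{enumerate}
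\item The sequence $H$ is elementary: $(H-c)/(H+c)$ is a geometric progression if $c\ne0$,
and $1/H$ is an arithmetic progression if $c=0$.
\item After a change of signs (\ref{signs}) and a homography on $\lambda$,
the metric only depends on $k$, and there are constants $q\ne0,1$ and $\rho x_0\neq0$ such that,
with $x=x_0q^k\neq1$ and $z=\lambda q^m$,
\begin{gather}
\alpha Q=-\frac{\rho}{x-1}\,\frac{z-x}{z-1},\qquad
\alpha R=\frac{\rho x}{x-1}\,\frac{z-1}{z-x},\label{QR}\\
h\bar h(\bar H-H)=\frac{\rho}{qx-1}-\frac{\rho}{x-1},\label{H1}\\
\ul h\,\bar h\,\bigl(1+h^2(H^2-c^2)\bigr)=h^2+\rho^2\omega,\qquad\omega=\frac{x}{(x-1)^2}.\label{H2}
\end{gather}
\item The confluent case holds: $x=x_0+k\ne0$, $z=\lambda+m$,
\begin{gather*}
\alpha Q=\frac\rho z-\frac\rho x,\qquad\alpha R=\frac\rho x-\frac\rho{x-z},\\
h\bar h(\bar H-H)=\frac\rho{x+1}-\frac\rho x,\qquad\alpha^2\ul h\bar h=h^2+\frac{\rho^2}{x^2}.
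\end{gather*}
\end{enumerate}
Conversely, every solution $(h,H)$ of the equations in case 2 or 3, with $h\alpha\ne0$ for all $k$,
defines a family of discrete Bonnet surfaces.
\end{theorem}

The direct part is proven in Appendix A.
For the converse, write (\ref{QR}) as
\begin{equation}\label{QR2}
\alpha Q=\frac\rho{z-1}-\frac\rho{x-1},\qquad\alpha R=\frac\rho{x-1}-\frac\rho{x/z-1}.
\end{equation}
Since $z$ does not depend on $n$ and $x/z$ does not depend on $m$,
both Codazzi equations reduce to (\ref{H1}).
Since $\alpha^2QR=-\rho^2\omega$, the Gauss equation is (\ref{H2}).
Theorem \ref{thGC} then provides the nets. Case 3 is identical.

We call the surfaces of case 2 \emph{$q$-discrete Bonnet surfaces},
and (\ref{H1})--(\ref{H2}) the \emph{discrete Hazzidakis system}.
Global real examples abound.
Take $c=0$, real $\rho,\lambda$, and $q,x_0>0$,
with initial values $h,\bar h>0$ and $H$ real.
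Then (\ref{H2}) keeps $h$ positive and $\alpha^2\ge1$ for all $k$,
so the net exists on the whole of $\mathbb Z^2$ in Minkowski space.

\subsection{Continuum limit}

\begin{proposition}
Let a Bonnet surface (\ref{smoothH}) be regular on a compact rectangle of the real $(\xi,\eta)$ plane,
with $g\neq0$, $x\ne1$ and $z\neq1,x$.
It is there the uniform limit of $q$-discrete Bonnet surfaces with $q=e^\varepsilon$,
with an error $O(\varepsilon)$.
\end{proposition}

\begin{proof}
Put $(\xi,\eta)=\varepsilon(m,n)$.
Replace $g,h$ by $\varepsilon g,\varepsilon h$,
multiply $\rho,Q,R$ by $\varepsilon^2$ and the spinors by $\varepsilon^{1/2}$,
and choose the root $\alpha=1+O(\varepsilon^2)$.
With $\bar h=h(1+\varepsilon\zeta)$, equations (\ref{H1})--(\ref{H2}) become
\[
\bar H=H-\varepsilon\frac{\rho\omega}{h^2}+O(\varepsilon^2),\qquad
\bar\zeta=\zeta+\varepsilon\Bigl(\frac{\rho^2\omega}{h^2}-h^2(H^2-c^2)\Bigr)+O(\varepsilon^2),
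\]
uniformly near the given solution.
Up to $O(\varepsilon^2)$, this is the Euler scheme of (\ref{smoothH}) for $(g,g'/g,H)$.
Likewise (\ref{Dirac}), (\ref{frame}) are the Euler scheme of (\ref{smoothframe}),
and $F_1=N_\phi*F$, $F_2=N_\psi*F$ that of the equations for $F$.
With the same initial data, the discrete Gronwall inequality gives the estimate
for these three systems in turn.
\end{proof}

\section{From the moving frame to the Lax pair of $\qPVI$}\label{sec-Lax}

\subsection{Integration of the discrete Hazzidakis system}

The system (\ref{H1})--(\ref{H2}) has order three. It admits the first integral
\begin{equation}\label{Theta}
\Theta=\alpha^2\,\frac{\bar h+\ul h}{h}-\rho H\,\frac{x+1}{x-1}.
\end{equation}
Indeed, by (\ref{H1}) there are two expressions for
\[
p\equiv h\bar hH-\frac\rho2\,\frac{x+1}{x-1}=h\bar h\bar H-\frac\rho2\,\frac{qx+1}{qx-1}.
\]
Eliminate $\ul h$ from $\Theta$ by (\ref{H2}) and use the first expression. This gives
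\begin{equation}\label{Theta2}
\Theta\,h\bar h=h^2+\bar h^2-c^2h^2\bar h^2+p^2-\rho^2/4 .
\end{equation}
Eliminating $\bar{\bar h}$ from $\bar\Theta$ and using the second expression
gives the same value for $\bar\Theta h\bar h$.

Let us define
\begin{equation}\label{uv}
v=\frac{x-1}{\rho}\,h^2(H-c),\qquad
r=v\,\frac{\bar h}{h},\qquad r'=v\,\frac{\ul h}{h},\qquad u=\frac{r-x}{r-1}.
\end{equation}

\begin{theorem}\label{thP6}
Wherever $P\ne0$, the functions $u,v$ of a $q$-discrete Bonnet surface solve (\ref{qP6}) with
\begin{equation}\label{param}
a_1=a_2=a_3=a_4=\delta=1,\qquad\kappa=\Theta+\rho c,\qquad\tau=\Theta-\rho c .
\end{equation}
Conversely, fix $\rho\ne0,c,\Theta$, and let $(u,v)$ be a finite solution of (\ref{qP6}), (\ref{param})
on a lattice $x_0q^{\mathbb Z}$ not containing $1$.
Assume that $u(u-1)vP\ne0$ for all $k$, and that
\[
D\equiv\Theta+\rho c\,\frac{u+1}{u-1}-w-\frac1w,\qquad w=\frac{u-x}{(u-1)v},
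\]
is nonzero at $k=0$.
Then $(u,v)$ comes from a family of $q$-discrete Bonnet surfaces, with
\begin{equation}\label{inverse}
\frac{\bar h}{h}=w,\qquad h\bar h=\frac{\rho^2u}{(u-1)^2D},\qquad H=c+\frac{\rho v}{(x-1)h^2}.
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{H1}) reads $(x-1)(\bar r'-1)=(qx-1)(r-1)$. Therefore
\begin{equation}\label{rr}
r=\frac{u-x}{u-1},\qquad\bar r'=\frac{u-qx}{u-1},\qquad\ul u=\frac{r'-x}{r'-1},
\end{equation}
and $v\bar v=r\bar r'$ is the first equation (\ref{qP6}).
Next, (\ref{face}), (\ref{H2}) and (\ref{Theta}) give respectively
\begin{gather*}
\alpha^2=1+\frac{\rho v(H+c)}{x-1},\qquad
\alpha^2rr'=v^2+\frac{\rho xv(H-c)}{x-1},\\
\alpha^2(r+r')=v\Bigl(\Theta+\rho H\frac{x+1}{x-1}\Bigr).
\end{gather*}
The function $H$ cancels from the two combinations
\begin{equation}\label{PS}
\alpha^2(r-1)(r'-1)=P,\qquad\alpha^2(r-x)(r'-x)=S .
\end{equation}
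Their quotient is the second equation (\ref{qP6}).
Moreover $p=ch\bar h-\frac\rho2\frac{u+1}{u-1}$,
so that (\ref{Theta2}) is equivalent to the second formula (\ref{inverse}).

For the converse, note that $v\bar v\ne0$ implies $u\ne x,qx$.
Define $h,\bar h,H$ at $k=0$ by (\ref{inverse}), and $\bar H$ by (\ref{H1}).
They satisfy (\ref{Theta2}) and reproduce $u,v,\bar v$.

Suppose now that $\ul h,h,\ul H,H$ are known,
satisfy (\ref{H1}) and (\ref{Theta2}) at $k-1$, and reproduce $\ul u,v$.
Put $Y=v(h^2+\rho^2\omega)/(h\ul h)$.
The computation leading to (\ref{PS}) is valid with $Y$ in place of $\alpha^2r$.
Since $S=Pu\ul u$ and $P\ul u\ne0$, it yields
\[
u=\frac{Y-x\alpha^2}{Y-\alpha^2}.
\]
From $u\ne1$ we get $\alpha^2\ne0$, and from $u\neq x$ we get $Y\ne0$.
Hence (\ref{H2}) defines a nonzero $\bar h$, then (\ref{H1}) defines $\bar H$,
and these reproduce $u,\bar v$.
The backward step is the same with $r$ and $r'$ exchanged, using $\ul u\ne1,x$.
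Theorem \ref{thClass} then provides the surfaces.
\end{proof}

The exceptional case $\kappa_1=\kappa_2$ of \cite{JS} is $\Theta+\rho c=\pm2$.
Nothing particular happens to the surface at these values.

\subsection{The moving frame}

We assume $uvP\ne0$, take $\lambda$ generic, and eliminate $\psi$ from the frame.
Multiply the first equation (\ref{vertex}) by $\alpha\beta(x-1)(z-1)/\rho$,
and use $\beta\psi_1=\alpha\phi_2-\phi$.
Multiply the first equation (\ref{frame}) by $\bar\alpha\bar\beta(qx-1)(z-1)/\rho$,
and use $\bar\beta\psi_1=\phi_{12}-\bar\alpha\phi_1$.
By (\ref{QR}) and (\ref{rr}), the results are
\begin{align*}
v(z-1)\phi_{12}&=(z-x)\phi+\alpha(r-1)(z-u)\phi_2,\\
\bar v(z-1)\phi&=(z-qx)\phi_{12}+\bar\alpha(\bar r'-1)(z-u)\phi_1 .
\end{align*}
Put $y=f\phi$, where $f(k)$ is a nonzero solution of $\ul f=\alpha(r-1)f$.
The shifts $1$ and $2$ map $(x,z)$ to $(qx,qz)$ and $(x/q,z)$.
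By (\ref{PS}), we obtain the case (\ref{param}) of
\begin{equation}\label{L}
\left\{\begin{aligned}
v\,e_4\,y(x,qz)&=e_2\,y(x,z)+(z-u)\,y(x/q,z),\\
\delta\bar v\,e_3\,y(x,z)&=\bar e_1\,y(x,qz)+\bar P\,(z-u)\,y(qx,qz),
\end{aligned}\right.
\end{equation}
where
\[
e_1=z-a_1x,\qquad e_2=z-a_2x,\qquad e_3=z-a_3,\qquad e_4=z-a_4 .
\]
The spectral parameter is thus the parameter of the bending,
and $u$ is its value at which the edge spinors $\phi$ and $\phi_{12}$ are parallel.
To pass to the generic $\qPVI$, it suffices to separate the coinciding zeros
and to restore $\delta$, as written in (\ref{L}).
Three-term relations of this kind are known from the Pad\'e method \cite{I,NY}.

\subsection{Matrices $A$ and $B$}

For arbitrary values of the parameters, define
\begin{gather}
A=\begin{pmatrix}e_1/v&0\\-J/v&e_4\end{pmatrix}
\begin{pmatrix}e_2&z-u\\0&\delta v e_3\end{pmatrix},\qquad
B=\frac{z}{\bar e_1\bar e_2}
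\begin{pmatrix}\Lambda&-\bar v\bar e_1\\v\bar P\bar e_2&0\end{pmatrix},\label{AB}\\
J=Pz-\frac Su,\qquad
\Lambda=(\kappa v\bar v-v-\bar v)z+\frac{qx}{u}\bigl(a_1a_2x(\bar v+qv)-\tau v\bar v\bigr).\nonumber
\end{gather}
The elements of $A$ and of $\bar e_1\bar e_2B$ are polynomials in $\kappa,\delta,\tau,a_j$,
and Laurent polynomials in $u,v,\bar v$.

\begin{theorem}\label{thLax}
For all values of the parameters and all nonzero $u,\bar u,v,\bar v$,
the condition (\ref{compat}) is equivalent to
\[
\delta v\bar v(u-a_3)(u-a_4)=(u-qa_1x)(u-a_2x),\qquad\bar Pu\bar u=\bar S,
\]
that is, to $\qPVI$.
For the values (\ref{param}), the pair (\ref{AB}) is the moving frame of the $q$-discrete Bonnet surfaces,
up to a scalar factor and a change of basis independent of $z$.
\end{theorem}

\begin{proof}
Let $\ell=(\delta v\bar v-1)z+(qa_1a_2x^2-\delta a_3a_4v\bar v)/u$.
Comparing the coefficients of $z$ and $1$ proves the identities
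\[
\Lambda(qz)/q+\bar vJ=v\ell,\qquad\Lambda+v(\bar Pz-\bar S/u)=\bar v\ell .
\]
By the second one,
\[
\ell^*\equiv\frac{\Lambda+v\bar P(z-\bar u)}{\bar v}
=\ell+\frac{v}{u\bar v}(\bar S-\bar Pu\bar u).
\]
With $E=\delta v\bar v\,e_3e_4$, the two sides of (\ref{compat}) are therefore
\begin{align*}
B(x,qz)A(x,z)&=z\begin{pmatrix}\ell&((z-u)\ell-E)/e_2\\\bar Pe_2&\bar P(z-u)\end{pmatrix},\\
A(qx,z)B(x,z)&=z\begin{pmatrix}\ell^*&-\bar e_1\\(\bar PE-\bar J\ell^*)/\bar e_1&\bar J\end{pmatrix}.
\end{align*}
Each of the two diagonal equations is $\bar Pu\bar u=\bar S$.
The equation $(1,2)$ is
\begin{equation}\label{div}
(z-u)\ell=E-\bar e_1e_2 .
\end{equation}
Its two sides have the same coefficients of $z^2$ and $z^0$.
So it holds if and only if the right-hand side vanishes at $z=u$,
which is the first equation (\ref{qP6}).
The equation $(2,1)$ follows from the other three.

Now let $\Psi={}^{\rm t}(y(x,z),y(x/q,z))$.
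By (\ref{Dirac}) and $\beta\ne0$, it differs from ${}^{\rm t}(\phi,\psi)$
by an invertible matrix independent of $z$.
Since $J=P(z-\ul u)$, the first relation (\ref{L}) and the second one taken at $x/q$ give
$e_1e_4\Psi(x,qz)=A\Psi$.
Eliminating $y(x,qz)$ from (\ref{L}) and using (\ref{div}) gives
\[
v\bar Pe_4\,y(qx,qz)=\ell\,y(x,z)-\bar e_1\,y(x/q,z).
\]
The first relation (\ref{L}) at $qx$ turns this into
$v\bar P\bar e_2\,y(qx,z)=\Lambda y(x,z)-\bar v\bar e_1y(x/q,z)$.
It remains to multiply $\Psi$ by a solution $\Omega$ of the compatible scalar equations
$\Omega(x,qz)=e_1e_4\Omega$, $\Omega(qx,z)=v\bar Pz\,\Omega/\bar e_1$.
\end{proof}

The matrix $A=A_2z^2+A_1z+A_0$ satisfies
\[
\det A=\delta e_1e_2e_3e_4,\qquad\tr A_2=\kappa,\qquad\tr A_0=\tau x .
\]
Its leading term is never diagonal, a property which had to be assumed in \cite{C2025}.

To compare with the pairs found there, take
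$G=\left(\begin{smallmatrix}1&0\\-1/v&-1/v\end{smallmatrix}\right)$.
The matrix $GAG^{-1}$ has the first row $e_1\bigl((u-a_2x)/v,\ u-z\bigr)$
and the leading term $\left(\begin{smallmatrix}0&-1\\\delta&\kappa\end{smallmatrix}\right)$.
Together with $\det A$ and $\tr A_0$, these data determine its second row,
since the element $(2,2)$ is then known at $z=0,u,\infty$.
They are the data which define the second example of \cite[\S4.4]{C2025}.

\subsection{Symmetry with respect to the diagonal}

\begin{theorem}
For $\kappa_1\ne\kappa_2$, the transition matrix
\[
T=\begin{pmatrix}1&1\\\kappa_1v-1&\kappa_2v-1\end{pmatrix}
\]
yields a pair $(T^{-1}AT,\bar T^{-1}BT)$ which is rational in $u,v,\bar v$
and whose two matrices have the symmetry (\ref{sym}).
On the other hand, for $a_1\ne0$ and generic $u,v$,
no conjugate of $A$ by a $z$-independent matrix can both obey (\ref{sym})
and extend continuously to a point $\kappa_1=\kappa_2$.
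\end{theorem}

\begin{proof}
The exchange of $\kappa_1$ and $\kappa_2$ leaves $A$ and $B$ unchanged
and permutes the columns of $T$. This proves the first part.

For the second part, the limit at $\kappa_1=\kappa_2$ would be a symmetric matrix for all $z$.
The invariant $\tr(A_0(A_1A_2-A_2A_1))$ is continuous in the parameters
and vanishes on symmetric matrices, so it would vanish at that point.
Up to a nonzero numerical factor, it is the determinant of the coefficients
of the three polynomials $A_{12}$, $A_{21}$, $A_{11}-A_{22}$.
Multiply these by $v$ and let $v\to0$.
With $a=a_1x$, $b=a_2x$, $u'=ab/u$, they become, up to signs,
\[
(z-a)(z-u),\qquad(z-b)(z-u'),\qquad(z-a)(z-b)+(z-u)(z-u').
\]
The third minus the first two is the constant $-a(u-b)^2/u$.
The first minus the second has degree one, with leading coefficient $-(u-b)(u+a)/u$.
They are therefore independent for generic $u$.
So the invariant is a nonzero rational function of $u,v$, whatever the other parameters.
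\end{proof}

\section{Conclusion}

The chain which leads from the Bonnet problem to the Lax pair of $\PVI$
has an exact discrete counterpart, and the answer to the question (\ref{sym}) is positive.
Since that symmetry is incompatible with holomorphy,
the geometric pair (\ref{AB}) is the one to use near $\kappa_1=\kappa_2$.

The results have three limits.
As in the continuous case, the Bonnet surfaces only account for the two-parameter family (\ref{param}),
and the generic pair is an extension of their frame.
The nets are complex or timelike, since a real Euclidean space has no null edges.
Finally, Theorem \ref{thClass} assumes that $H$ is constant along the diagonals,
and we have not classified the discrete Bonnet surfaces without this property.

\section*{APPENDIX A. Proof of Theorem \ref{thClass}}
\addcontentsline{toc}{section}{APPENDIX A. Proof of Theorem \ref{thClass}}

\textit{Step 1. Reduction to one cross-ratio.}
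Choose $\lambda$ so that all the $\mu_m,\nu_n$ are finite,
and put $d_+=\bar H-H$, $d_-=H-\ul H$.
The function $Q$ vanishes at $\nu_n$, and $R=K/Q$ vanishes at $\mu_m$.
Evaluating the four Codazzi equations which contain $Q(m,n)$ or $R(m,n)$
at the zero of their other Hopf coefficient gives
\[
\begin{aligned}
Q(\nu_{n-1})&=gh_1d_+,& Q(\nu_{n+1})&=-g_{12}h_2d_-,\\
R(\mu_{m-1})&=gh_2d_-,& R(\mu_{m+1})&=-g_{12}h_1d_+ .
\end{aligned}
\]
These values are nonzero, so $\mu_{m-1},\mu_m,\nu_{n-1},\nu_n$ are distinct.
Their cross-ratio
\[
\chi=\frac{(\mu_{m-1}-\nu_n)(\mu_m-\nu_{n-1})}{(\mu_m-\mu_{m-1})(\nu_n-\nu_{n-1})}
\]
therefore differs from $0$ and $-1$. Now
\[
Q(\lambda)R(\lambda')=K\,\frac{(\lambda-\nu_n)(\lambda'-\mu_m)}{(\lambda-\mu_m)(\lambda'-\nu_n)} .
\]
At $(\lambda,\lambda')=(\nu_{n-1},\mu_{m-1})$, $(\nu_{n+1},\mu_{m+1})$,
$(\nu_{n-1},\mu_{m+1})$, $(\nu_{n+1},\mu_{m-1})$,
the right-hand side equals respectively
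$-K/\chi$, $-K/\chi_{12}$, $K/(\chi_1+1)$, $K/(\chi_2+1)$.
Define
\[
\Gamma=-\frac1{g^2\chi},\qquad\Delta=-\frac1{h^2(\chi+1)},\qquad\sigma=\frac{gg_{12}}K\ne0,1 .
\]
These four relations and (\ref{face}) become
\begin{gather}
\Gamma=\Gamma_{12}=(\sigma-1)d_+d_-,\qquad\Delta_1=\sigma d_+^2,\qquad\Delta_2=\sigma d_-^2,\label{A1}\\
(\chi+1)\Delta-\chi\Gamma=H^2-c^2 .\label{A2}
\end{gather}
By (\ref{A1}), $\Gamma$, then $\sigma$, then $\Delta$ only depend on $k$.

\textit{Step 2. Alternative.}
By (\ref{A2}), if two of the quantities $\Gamma,\Delta,H^2-c^2$ are equal, all three are.
Call $k$ \emph{special} in that case.
If $k$ is not special, (\ref{A2}) shows that $\chi$ is constant on the diagonal $k$.

The polynomial
\[
\Pi(X)=X^2-c^2-\sigma(X-H)^2+(\sigma-1)(X-\bar H)(X-\ul H)
\]
has degree at most one.
By (\ref{A1}), its values at the distinct points $\ul H,H,\bar H$ are
\[
\ul H^2-c^2-\ul\Delta,\qquad H^2-c^2-\Gamma,\qquad\bar H^2-c^2-\bar\Delta .
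\]
If two of $k-1,k,k+1$ are special, then $\Pi=0$ and the third is special.
By induction every $k$ is then special, and $H^2-c^2=\Gamma\ne0$.
For $c\ne0$, the equations $\Pi(\pm c)=0$ read
$\sigma(H\mp c)^2=(\sigma-1)(\bar H\mp c)(\ul H\mp c)$,
and their quotient gives case 1.
For $c=0$, the equations $\Pi(0)=\Pi'(0)=0$ give $1/\bar H+1/\ul H=2/H$, which is again case 1.

Otherwise there exist two consecutive diagonals which are not special.

\textit{Step 3. The $q$-lattice.}
For each face of these two diagonals, $\chi=\chi_{12}$ provides a homography mapping
$(\mu_{m-1},\mu_m,\nu_{n-1},\nu_n)$ to $(\mu_m,\mu_{m+1},\nu_n,\nu_{n+1})$.
Two adjacent faces have three of these four points in common, so all these homographies coincide.
Hence a single homography maps every $\mu_m$ to $\mu_{m+1}$ and every $\nu_n$ to $\nu_{n+1}$,
and it fixes none of these points.
Bringing it to its normal form, we may assume
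\[
\mu_m=q^{-m},\quad\nu_n=x_0q^{-n},\qquad\hbox{or}\qquad\mu_m=-m,\quad\nu_n=x_0-n .
\]
In both cases $\chi$ only depends on $k$, and so do $g^2$ and $h^2$.

\textit{Step 4. Signs.}
The ratio $gg_{12}/(h_1h_2)=\sigma/(\sigma-1)$ only depends on $k$.
Choose square roots $\hat g(k),\hat h(k)$ of $g^2,h^2$ which give the same ratio;
this is done by fixing the signs of $\hat h$ inductively.
Attach the sign $\hat g/g$ to the diagonal $F_1F_2$ of each face,
and the sign $\hat h/h$ to the diagonal $FF_{12}$.
The product of the four signs surrounding any vertex is then $1$.
These quadrilaterals are the cells of the two square lattices formed by the diagonals.
Hence the signs have the form $s_1s_2$ and $ss_{12}$,
and (\ref{signs}) makes $g,h$ functions of $k$.

\textit{Step 5. Hopf coefficients.}
In the first case of Step 3, $Q$ has its pole at $z=1$ and its zero at $z=x$.
So $\alpha Q$ and $\alpha R$ have the form (\ref{QR2}),
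with two nonzero factors in place of $\rho$, which a priori depend on $(m,n)$.
The polar parts of (\ref{Codazzi}) show that the first factor does not depend on $n$,
and that the second does not depend on $m$.
The remaining terms give (\ref{H1}) for each factor and every $k$.
The two factors are therefore equal to the same constant $\rho$.
Equation (\ref{H2}) is then the Gauss equation, and this is case 2.
The second case of Step 3 leads in the same way to case 3. \qed

\end{document}
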